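\documentclass[preprint,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\begin{frontmatter}
\title{Crack Nucleation in Finite Time for a One Dimensional Nonlinear Peridynamic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a peridynamic bar whose bonds soften and break, with micromodulus $|\xi|^{-1-2s}$. The Cauchy problem is locally well posed for smooth data. For $s\le0$ every smooth solution is global, so no crack can nucleate. For $s>0$ and every softening law in the class considered, a smooth compactly supported body force severs the bar in finite time, starting from the undeformed state at rest. In an explicit range of $s$ the displacement stays bounded and develops a jump discontinuity of any prescribed size.
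\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the equation of motion of a peridynamic bar with breakable bonds,
\begin{equation}\label{eq}
u_{tt}=Ku+b(x,t),\qquad x\in\R,\quad t>0,
\end{equation}
\begin{equation}\label{K}
(Ku)(x,t)=\mathrm{p.v.}\int_{|\xi|<\delta}|\xi|^{\theta-1-2s}\,
w\Big(\frac{u(x+\xi,t)-u(x,t)}{|\xi|^{\theta}}\Big)\,d\xi ,
\end{equation}
with initial data
\begin{equation}\label{data}
u(x,0)=\varphi(x),\qquad u_t(x,0)=\psi(x).
\end{equation}
Here $u$ is the displacement, $b$ is a body force and $\delta>0$ is the horizon. We assume throughout that
\begin{equation}\label{hyp}
0<\theta\le\tfrac12,\qquad 2s<1+\theta ,
\end{equation}
and that $w$ is a \emph{softening law}: it is smooth and odd, $w'(0)>0$, $w\ge0$ on $[0,\infty)$, and $w=0$ on $[\rho_*,\infty)$ for some $\rho_*>0$. A bond joining $x$ and $y$, with $0<|y-x|<\delta$, is \emph{broken} if $|u(y)-u(x)|\ge\rho_*|y-x|^\theta$; it then carries no force. The bar is \emph{severed} at $x_0$ if every bond with $x<x_0<y$ is broken. We prove the following.
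\begin{enumerate}
\item[(i)] If $s\le0$, then smooth data and smooth loads give global smooth solutions, and the bar is never severed (Theorem \ref{global}).
\item[(ii)] If $s>0$, then for every softening law and every $T>0$ there is a load $b\in C_c^\infty$ for which the solution with $\varphi=\psi=0$ is smooth for $t<T$, and the bar is severed at time $T$ (Theorem \ref{sever}).
\item[(iii)] If $s>\theta$, the load can be chosen so that $u$ stays bounded and $u(\cdot,T)$ has a jump discontinuity of any prescribed size (Theorem \ref{jump}).
\end{enumerate}
In (ii) and (iii) the load is smooth through the time $T$, and it vanishes to infinite order at the point where the crack forms.

Silling \cite{Si} introduced peridynamics so that one equation could describe a body before and after it cracks. The theory is meant to create cracks as well as to admit them. Nucleation has been studied through the linear instability of a small superposed jump \cite{SWAB,Li2} and through simulations \cite{SWAB,LSL}. Equation \eqref{eq} is Silling's equation for a microelastic bar, with micromodulus $w'(0)|\xi|^{-1-2s}$. For $\theta=\frac12$ it is the one-dimensional form of Lipton's cohesive model \cite{Li1,Li2} with influence function $|\xi|^{-2s}$. Lipton takes the influence function bounded, which corresponds to $s\le0$.

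The Cauchy problem for a nonlinear bar was studied by Erbay, Erkip and Muslu \cite{EEM}. For an integrable micromodulus they proved local well-posedness in spaces of continuous and of differentiable functions. They also showed that a solution keeps its regularity as long as it stays bounded. Their blow-up theorem requires negative energy and produces an unbounded displacement, so it does not describe a crack. Continuous data likewise stay continuous for the Lipschitz forces of Emmrich and Puhst \cite{EP1}, and H\"older data stay H\"older in the cohesive model \cite{JL}. For strongly singular nonlinear forces, global weak solutions were constructed in \cite{EP2,CDMV}, but those results do not say whether a smooth solution can become singular.

The closest result is due to Coclite, Dipierro, Maddalena, Orlando and Valdinoci \cite{CDMOV}. For the linearization of \eqref{eq} on the circle, with $0<s<\frac12$, they found a continuous initial displacement that develops a jump by dispersive focusing. The linear flow preserves Sobolev regularity, so such data cannot be smooth, and a smooth load cannot produce this effect. To our knowledge, (ii) and (iii) are the first proofs that a smooth peridynamic motion under a smooth load can end in a crack. Together, (i) and (ii) give the exact threshold in the family \eqref{hyp}.

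The mechanism is as follows. Where the strain $S=u_x$ is large, only bonds of length $O(S^{-1/(1-\theta)})$ survive. The effective horizon therefore shrinks, and \eqref{eq} approaches a local equation whose stress decreases with the strain. That equation is elliptic, of the type studied in \cite{TZ}, and it has self-similar solutions whose strain becomes infinite at one point. We correct these solutions to all orders, so that the remaining error in \eqref{eq} is a smooth function, which we take as the load. The same general plan underlies the construction of Navier--Stokes singularities with smooth forcing due to OpenAI; see the account in \cite{LR}. For the jump, the strain of the self-similar solution vanishes at the final time away from the crack, and the local approximation fails there. We repair this with a strained time coordinate, an idea that goes back to Lighthill \cite{Lig}. We do not prove that the load can be taken to be zero, and we make no claim about stability or about the motion after time $T$.

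Section 2 contains the local theory. Section 3 reduces nucleation to the construction of a formal solution of a local equation, and Section 4 constructs two families of formal solutions. Section 5 states and proves the main theorems.

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $H^\infty=\bigcap_kH^k(\R)$, $s_+=\max(s,0)$, $\Delta_\xi u=u(\cdot+\xi)-u$ and $[u]_\mu=\sup_{0<|\xi|\le\delta}|\xi|^{-\mu}\|\Delta_\xi u\|_\infty$. A function is \emph{flat} at a point if it vanishes there together with all its derivatives. We also set
\begin{equation}\label{exps}
\kappa=1+2s-\theta,\qquad n=\frac1{1-\theta},\qquad p=\frac{2-2s}{1-\theta}.
\end{equation}
By \eqref{hyp} we have $p>1$. Moreover, $p<2$ exactly when $s>\theta$.

\section{Local Well Posedness}

Pairing $\xi$ with $-\xi$ in \eqref{K} gives
\begin{equation}\label{Ksym}
(Ku)(x)=\int_0^\delta\xi^{-\kappa}\Big[w\big(\xi^{1-\theta}A_S(x,\xi)\big)-w\big(\xi^{1-\theta}A_S(x,-\xi)\big)\Big]d\xi ,
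\end{equation}
where $S=u_x$ and $A_S(x,\xi)=\int_0^1S(x+\vartheta\xi)\,d\vartheta$. For smooth $u$, the integrand and its derivatives in $x$ and $t$ are $O(\xi^{1-2s})$. Hence $Ku$ is smooth.

\begin{theorem}\label{local}
Let $\varphi,\psi\in H^\infty$ and $b\in C_c^\infty(\R^2)$. Then \eqref{eq}--\eqref{data} has a unique solution $u\in C^\infty([0,T_{\max}),H^\infty)$ on a maximal time interval. If $T_{\max}<\infty$, then $[u(t)]_\mu$ is unbounded on $[0,T_{\max})$ for every $\mu\in(\theta+s_+/2,\,1]$.
\end{theorem}

\begin{proof}
Write $w(\rho)=w'(0)\rho+\tilde w(\rho)$, where $\tilde w(\rho)=O(\rho^3)$, and correspondingly $K=-\mathcal L+\tilde K$. The operator $\mathcal L$ has the symbol
\[
\ell(\eta)=w'(0)\int_{|\xi|<\delta}(1-\cos\eta\xi)\,|\xi|^{-1-2s}d\xi\ \ge 0,
\]
which satisfies $c(1+\eta^2)^{s_+}\le1+\ell(\eta)\le C(1+\eta^2)$. For an integer $k\ge2$, let $Z^k$ be the space with norm $\|(1+\mathcal L)^{1/2}u\|_{H^k}$. The equation $u_{tt}+\mathcal Lu=0$ generates a strongly continuous group on $Z^k\times H^k$.

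The function $\rho_\xi=|\xi|^{-\theta}\Delta_\xi u$ satisfies
\[
\|\rho_\xi\|_\infty\le[u]_\mu|\xi|^{\mu-\theta},\qquad
\|\rho_\xi\|_{H^k}\le C|\xi|^{s_+-\theta}\|u\|_{Z^k}.
\]
The standard product and composition estimates in $H^k\cap L^\infty$ \cite[Ch.~13]{Ta} give $\|\tilde w(\rho)\|_{H^k}\le C_k(\|\rho\|_\infty)\|\rho\|_\infty^2\|\rho\|_{H^k}$. Therefore
\begin{equation}\label{tame}
\|\tilde Ku\|_{H^k}\le C_k([u]_\mu)\,\|u\|_{Z^k}\int_0^\delta\xi^{-1-2s+s_++2(\mu-\theta)}d\xi .
\end{equation}
The integral converges if $\mu>\theta+s_+/2$, and by \eqref{hyp} the value $\mu=1$ is allowed.

Since $[u]_1\le C\|u\|_{H^2}$, the same estimates applied to differences show that $\tilde K:Z^k\to H^k$ is Lipschitz on bounded sets. Duhamel's formula and the contraction principle give a unique local solution in $Z^k\times H^k$. By \eqref{tame} and Gronwall's lemma, all these norms stay finite as long as $[u]_\mu$ is bounded. So the existence time does not depend on $k$, and the continuation criterion holds. Smoothness in $t$ follows by differentiating \eqref{eq} and using \eqref{Ksym}.
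\end{proof}

\begin{remark}\label{energy}
Let $W(\rho)=\int_0^\rho w\ge0$. Multiplying \eqref{eq} by $u_t$ and symmetrizing shows that the energy
\[
E(t)=\frac12\|u_t\|_2^2+\frac12\int_\R\int_{|\xi|<\delta}|\xi|^{2\theta-1-2s}\,W(\rho_\xi)\,d\xi\,dx
\]
satisfies $E'=\int bu_t\,dx\le\|b\|_2\sqrt{2E}$. Hence the energy is nonnegative and bounded on $[0,T_{\max})$.
\end{remark}

\section{The Bond Force at Large Strain}

For a smooth positive function $S$ and an odd integer $k\ge1$, define
\[
K_k[S](x)=\frac2{k!}\int_0^\infty\zeta^{k-\kappa}\,\partial_\xi^k\Big|_{\xi=0}w\big(\zeta^{1-\theta}A_S(x,\xi)\big)\,d\zeta .
\]
The integrand has bounded support and is $O(\zeta^{1-2s})$ at $\zeta=0$. Apply the chain rule and substitute $\rho=\zeta^{1-\theta}S(x)$. This shows that $K_k[S]$ is a linear combination, with constant coefficients, of the expressions
\begin{equation}\label{Kk}
S^{1-p-n(k-1)}\prod_i\frac{\partial_x^{j_i}S}{S},\qquad j_i\ge1,\quad\sum_ij_i=k .
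\end{equation}
In particular $K_1[S]=-c_wS^{-p}S_x$, where
\[
c_w=-n\int_0^\infty\rho^{p-1}w'(\rho)\,d\rho=n(p-1)\int_0^\infty\rho^{p-2}w(\rho)\,d\rho>0 .
\]
The substitution
\begin{equation}\label{scale}
u(x,t)=A_0\,\tilde u(x,t/B_0),\qquad A_0,B_0>0,
\end{equation}
replaces $w$ by the softening law $B_0^2A_0^{-1}w(A_0\,\cdot)$, and $c_w$ by $B_0^2A_0^{-p}c_w$. For any $A_0$ we can therefore arrange that $c_w=1$, and we assume this in Sections 3 and 4. The leading equation for the strain is then
\begin{equation}\label{lead}
S_{tt}+(S^{-p}S_x)_x=0 .
\end{equation}

Fix $T>0$, $\beta>1$ and $\sigma\in(0,\theta)$, and put
\[
d(x,t)=|x|+(T-t)^\beta,\qquad e_*=n(\theta-\sigma)>0 .
\]
Let $S$ be smooth and even in $x$ on a set $\{t\le T,\ 0<d\le d_0\}$. Define
\[
R_M=S_{tt}-\partial_x\sum_{k\le M,\ k\text{ odd}}K_k[S].
\]
We call $S$ a \emph{formal solution} if it has the following two properties.
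\begin{enumerate}
\item[(F1)] We have $c\,d^{\sigma-1}\le S\le Cd^{-1}$, and $|\partial_x^i\partial_t^jS|\le C_{ij}d^{-i-j}S$ for all $i,j$.
\item[(F2)] For every $N$ and all sufficiently large $M$, we have $|\partial_x^i\partial_t^jR_M|\le Cd^{N-i-j}$ for all $i,j$, with $C$ depending on $i,j,M,N$.
\end{enumerate}

\begin{proposition}\label{reduce}
Let $S$ be a formal solution. Then there are $b\in C_c^\infty(\R\times(0,\infty))$, flat at $(0,T)$, and a smooth function $u$ on $(\R\times[0,T])\setminus\{(0,T)\}$ with the following properties. The function $u$ is odd in $x$, has bounded support, vanishes for small $t$, and solves \eqref{eq} for $t<T$. Moreover, $u_x=S$ near $(0,T)$, and the bar is severed at $x=0$ at time $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: extension of $S$.} Let $a>0$ be small, and choose $t_1\in(0,T)$ with $t_1^\beta\le a/2$. Let $\chi(x)$ be an even cutoff, equal to $1$ on $[-a,a]$ and supported in $(-2a,2a)$. For a large constant $\Lambda$ and $T-t_1\le t\le T$, set $\tilde S=\chi S+(1-\chi)\Lambda$. Put $C_*=(4\rho_*)^n$. We claim that, if $a$ is small and then $\Lambda$ is large,
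\begin{equation}\label{broken}
\Big|\int_x^{x+\xi}\tilde S\,dx'\Big|\ge2\rho_*|\xi|^\theta
\qquad\text{for } |x|\le\frac a2,\quad C_*S(x,t)^{-n}\le|\xi|\le\delta ,
\end{equation}
whenever $T-t_1\le t<T$.

By (F1) there is $c_0\in(0,\frac14)$ such that $S$ and $d$ change by at most a factor $2$ when $x$ and $t$ change by at most $c_0d(x,t)$. There are three cases.
\begin{itemize}
\item If $|\xi|\le c_0d$, the left side of \eqref{broken} is at least $|\xi|S/2$. This is at least $2\rho_*|\xi|^\theta$ by the choice of $C_*$.
\item If $c_0d\le|\xi|\le4a$, then $d\le(1+1/c_0)|\xi|$ along the bond. For large $\Lambda$ the bound $\tilde S\ge c\,d^{\sigma-1}$ holds everywhere. So the left side is at least $c'|\xi|^\sigma$, with $c'$ independent of $a$. Since $\sigma<\theta$, this suffices for small $a$.
\item If $|\xi|\ge4a$, at least a quarter of the bond lies in the set where $\tilde S=\Lambda$. It suffices to take $\Lambda(4a)^{1-\theta}\ge8\rho_*$.
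\end{itemize}
This proves the claim. We also note that (F1) gives
\begin{equation}\label{short}
S^{-n}\le Cd^{\,1+e_*}.
\end{equation}

For $t<T$ define
\[
u(x,t)=\chi_0(t)\chi_1(x)\int_0^x\tilde S(x',t)\,dx',\qquad b=u_{tt}-Ku .
\]
Here $\chi_0$ is smooth, vanishes for $t\le T-t_1$ and equals $1$ for $t\ge T-t_1/2$. The function $\chi_1$ is an even cutoff equal to $1$ for $|x|\le\delta+a$. Both $u$ and $b$ are smooth for $t<T$, odd in $x$, and of bounded support. We must show that $b$ is smooth up to $t=T$.

\emph{Step 2: the load near the crack.} Let $\Pi=\{|x|\le a/2,\ T-t_1/2\le t\le T\}$. By \eqref{broken}, only $\xi\le C_*S^{-n}$ contribute to \eqref{Ksym} on $\Pi$. By \eqref{short} these lengths are much smaller than $d$. Hence $Ku$ is determined by nearby values of $S$, and it extends smoothly to $\Pi\setminus\{(0,T)\}$.

Fix a point $(x_*,t_*)$ of this set. Let $S_*$ and $d_*$ be the values of $S$ and $d$ there, and write
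\[
S(x_*+d_*y,\,t_*+d_*\tau)=S_*\Sigma(y,\tau),\qquad \hbar=S_*^{-n}/d_*\le Cd_*^{e_*}.
\]
For $|y|,|\tau|\le c_0$ and $t\le T$ we have $\Sigma\ge\frac12$, and each derivative of $\Sigma$ is bounded independently of $(x_*,t_*)$. The substitution $\xi=S_*^{-n}\zeta$ in \eqref{Ksym} gives $Ku=S_*^{n(\kappa-1)}\mathcal K(y,\tau,\hbar)$ near $(x_*,t_*)$, where
\[
\mathcal K=\int_0^{2^nC_*}\zeta^{-\kappa}\Big[w\big(\zeta^{1-\theta}A_\Sigma(y,\hbar\zeta)\big)-w\big(\zeta^{1-\theta}A_\Sigma(y,-\hbar\zeta)\big)\Big]d\zeta .
\]
Regard $\hbar$ as an independent small variable. Then $\mathcal K$ is odd in $\hbar$. Each of its derivatives in $(y,\tau,\hbar)$ is bounded uniformly in $(x_*,t_*)$, because the corresponding integrand is $O(\zeta^{1-2s})$. Its Taylor coefficients at $\hbar=0$ are the functions $K_k[\Sigma]$, and \eqref{Kk} shows that $S_*^{n(\kappa-1)}\hbar^kK_k[\Sigma]=K_k[S]$. Taylor's theorem therefore gives
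\[
\Big|\partial_x^i\partial_t^j\Big(Ku-\sum_{k\le M}K_k[S]\Big)\Big|\le Cd^{\,(M+1)e_*-n|\kappa-1|-i-j}.
\]
Combine this with (F2) and let $M$ be large. Every derivative of $b_x=S_{tt}-\partial_xKu$ is then $O(d^N)$ for every $N$. So $b_x$ extends smoothly to $\Pi$ and is flat at $(0,T)$. The same holds for $b=\int_0^xb_x\,dx'$.

\emph{Step 3: the load elsewhere.} By Step 2, $u_{tt}=Ku+b$ is smooth on $\Pi\setminus\{(0,T)\}$. Integrating twice in $t$, we see that $u$ is smooth there. Since $\tilde S$ is smooth away from $(0,T)$, so is $u$.

Now let $|x|\ge a/3$ and $t\ge T-t_1/2$. For small $a$, \eqref{broken} and \eqref{short} show that every bond from $x$ to a point of $[-a/4,a/4]$ is broken. We may therefore insert a factor $1-\chi_2(x+\xi)$ in \eqref{K}, where $\chi_2$ is a cutoff supported in $(-a/4,a/4)$ and equal to $1$ near $0$. The resulting integral involves $u$ only away from the singular point, so it is smooth up to $t=T$. Thus $b$ is smooth on $\R\times[0,T]$. We extend it to a smooth function of compact support.

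\emph{Step 4: the bar is severed.} Let $x<0<y$ and $y-x<\delta$. One of $|x|$ and $y$ is at least $(y-x)/2$. This number exceeds $C_*S(0,t)^{-n}$ when $t$ is close to $T$. Since $\tilde S>0$, we obtain from \eqref{broken}
\[
u(y,t)-u(x,t)\ge2\rho_*\Big(\frac{y-x}2\Big)^\theta\ge\rho_*(y-x)^\theta .
\]
Letting $t\to T$ completes the proof.
\end{proof}

\section{Formal Solutions}

We use coordinates $(r,\lambda)$ in which the singular point is $r=0$ and the reflection $x\mapsto-x$ is $\lambda\mapsto-\lambda$. We look for $S=S_0(1+g)$, where $S_0$ is built from a self-similar solution of \eqref{lead}. The correction scheme is common to both constructions, so we describe it first.

\subsection{The correction scheme}

Fix $\varepsilon\ge0$ and $m_0\ge0$. Let $\Omega$ be a region of the $(r,\lambda)$ plane, symmetric in $\lambda$, on which $r>0$ and $r^\varepsilon\cosh\lambda$ is bounded. Functions on $\Omega$ are considered only for small $r$. Put $D=r\partial_r$.

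Let $\cR^e$ be the space of smooth functions with $|D^i\partial_\lambda^jg|\le C_{ij}r^e$ for all $i,j$. For $a\in\R$ and $m\ge0$, let $H(a,m)$ be the space of \emph{terms}
\[
r^af(\lambda),\qquad |f^{(j)}(\lambda)|\le C_j\cosh^m\lambda\quad\text{for all }j .
\]
We assign to such a term the \emph{order} $a-\varepsilon m$. Then $H(a,m)\subset\cR^{a-\varepsilon m}$.

We write $g\in\cB^e$ if $g$ has an expansion in terms of order at least $e$. This means that there is a finite or infinite sequence of such terms, with orders tending to infinity, such that for every $N$ the difference between $g$ and the sum of the terms of order less than $N$ lies in $\cR^N$. We write $g\in\cA^e$ if all the terms can be taken with $m\ge m_0$.

These spaces are stable under $D$, $\partial_\lambda$ and the reflection, and
\[
\cB^e\cB^{e'}\subset\cB^{e+e'},\qquad\cB^e\cA^{e'}\subset\cA^{e+e'} .
\]
For $e>0$, Taylor's formula shows that a smooth function of finitely many elements of $\cB^e$ lies in $\cB^e$, provided it vanishes at the origin.

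Let $G(g)=\frac{(1+g)^{1-p}-1}{1-p}-g$, so that $G(g)=O(g^2)$. In both constructions, $R_M$ multiplied by a suitable weight has the form
\begin{equation}\label{form}
\cN_M(g)=F+Lg+L'g+L''G(g)+\sum_{3\le k\le M,\ k\text{ odd}}\omega_k\Phi_k(g),
\end{equation}
with the following properties, for some $e_0>0$.
\begin{itemize}
\item $F\in\cB^{e_0}$. The operators $L$, $L'$, $L''$ are differential operators in $D,\partial_\lambda$, with coefficients in $H(0,0)$, $\cB^{e_0}$, $\cB^0$ respectively.
\item $\omega_k\in\cA^{e_k}$, where $e_k\ge e_0$ and $e_k\to\infty$.
\item $\Phi_k(g)$ is a finite sum of products of an element of $\cB^0$, a power of $1+g$, and derivatives of $g$.
\item $L$ and $\cN_M$ commute with the reflection.
\end{itemize}

\begin{lemma}\label{scheme}
Assume in addition that
\begin{enumerate}
\item[(a)] for all $a$ and all $m\ge m_0$, every even term in $H(a,m)$ equals $Lh$ for some even $h\in H(a,m)$;
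\item[(b)] there is an even $g_1\in\cB^{e_0}$ with $\cN_1(g_1)\in\cA^{e_0}$.
\end{enumerate}
Then there is an even $g\in\cB^{e_0}$ such that, for every $N$, we have $\cN_M(g)\in\cR^N$ for all large $M$.
\end{lemma}

\begin{proof}
Let $g\in\cB^{e_0}$ and $h\in\cA^e$ with $e\ge e_0$. Then $G(g+h)-G(g)\in h\,\cB^{e_0}$ and $\Phi_k(g+h)-\Phi_k(g)\in\cA^e$. Hence
\begin{equation}\label{gain}
\cN_M(g+h)-\cN_M(g)-Lh\in\cA^{e+e_0}.
\end{equation}

Suppose that $g_j\in\cB^{e_0}$ is even and that $\cN_M(g_j)\in\cA^{je_0}$ for all large $M$. By (b) this holds for $j=1$. Since $e_k\to\infty$, the terms of order less than $(j+1)e_0$ in the expansion of $\cN_M(g_j)$ can be chosen independently of $M$ for large $M$. Replacing them by their even parts, we may assume that they are even. Let $F_j$ be their sum. By (a) there is a finite sum $h_j\in\cA^{je_0}$ of even terms with $Lh_j=-F_j$. Set $g_{j+1}=g_j+h_j$. By \eqref{gain}, $\cN_M(g_{j+1})\in\cA^{(j+1)e_0}$ for all large $M$.

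Now put $g=g_1+\sum_j\chi(r/r_j)h_j$, where $\chi$ is a cutoff equal to $1$ near $0$. Choose $r_j\to0$ so fast that the $j$th summand and its derivatives of order at most $j$ in $D,\partial_\lambda$ are bounded by $2^{-j}r^{(j-1)e_0}$. Then $g-g_j\in\cA^{je_0}$ for every $j$. Since $L$ preserves $\cA^{je_0}$, \eqref{gain} gives $\cN_M(g)\in\cA^{je_0}\subset\cR^{je_0}$ for all large $M$.
\end{proof}

\subsection{Formation of a cusp}

Assume $s>0$. Then $1-2/p=(\theta-s)/(1-s)<\theta$, so we can choose
\begin{equation}\label{sigma}
\max\Big\{0,\frac{\theta-s}{1-s}\Big\}<\sigma<\theta .
\end{equation}
In this subsection $\gamma=1-p(1-\sigma)/2\in(0,1)$, $\beta=1/\gamma$ and $\tau=T-t$.

\begin{lemma}\label{profile}
Equation \eqref{lead} has a smooth positive solution $S_0(x,\tau)$ on $\{\tau\ge0\}\setminus\{(0,0)\}$ that is even in $x$ and satisfies $S_0(lx,l^\gamma\tau)=l^{\sigma-1}S_0(x,\tau)$ for all $l>0$.
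\end{lemma}

\begin{proof}
Let $\alpha=\beta\sigma<\beta$. We seek $S_0=\partial_xu_0$, where $u_0=\tau^\alpha U(y)$, $y=x/\tau^\beta$, solves $u_{\tau\tau}+u_x^{-p}u_{xx}=0$. With $V=U'$ and $Q=\beta yV-\alpha U$, this equation reads
\begin{equation}\label{ode}
(\beta^2y^2+V^{-p})V'=(\alpha-1)Q-\beta(\beta-\alpha)yV .
\end{equation}
Take the solution with $U(0)=0$ and $V(0)=1$, which is odd. Let $[0,y_1)$ be the maximal interval on which it exists with $V>0$.

We have $Q(0)=0$ and $Q'=\beta yV'+(\beta-\alpha)V$. At any zero of $Q$, \eqref{ode} gives
\[
Q'=(\beta-\alpha)V\,\frac{V^{-p}}{\beta^2y^2+V^{-p}}>0 .
\]
Hence $Q>0$ on $(0,y_1)$. This means that $yV>\sigma U$ and that $U/y^\sigma$ is increasing. If $y_1$ were finite, $V$ would be bounded below near $y_1$, and \eqref{ode} would give $|V'|\le C(U+V)$ there. The solution would then continue past $y_1$. So $y_1=\infty$, and $y^{1-\sigma}V\ge c$ for $y\ge1$.

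It remains to reach $\tau=0$. For $x>0$ write $u_0=x^\sigma\Theta(\eta)$, where $\eta=\tau x^{-\gamma}$. Then $S_0=x^{\sigma-1}P$, where $P=\sigma\Theta-\gamma\eta\Theta'=y^{1-\sigma}V$. Thus $P\ge c$ for $0<\eta\le1$. The equation becomes
\[
(1+\gamma^2\eta^2P^{-p})\,\Theta''=P^{-p}\big((1-\sigma)P+\gamma(\sigma-\gamma)\eta\Theta'\big).
\]
It follows that $|\Theta''|\le C(|\Theta|+|\Theta'|)$ on $(0,1]$, so $\Theta$ and $\Theta'$ have limits at $\eta=0$. The equation is regular where $P>0$. Therefore $\Theta$ is smooth up to $\eta=0$, and $P(0)>0$.
\end{proof}

\begin{proposition}\label{cuspformal}
There is a formal solution $S=S_0(1+g)$ with $g=O(d^{e_*})$.
\end{proposition}

\begin{proof}
Use the coordinates $x=r\sin\lambda$, $\tau=r^\gamma\cos\lambda$ with $|\lambda|\le\pi/2$, and take $\varepsilon=m_0=0$. Then $r$ is comparable to $d$. The fields $r\partial_x$ and $r^\gamma\partial_t$ are combinations of $D$ and $\partial_\lambda$ with coefficients in $H(0,0)$. Also $r^{1-\sigma}S_0$ and $r^{2\gamma-2}S_0^{-p}$ are smooth positive functions of $\lambda$.

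By \eqref{Kk}, the expression $\cN_M=r^{2\gamma}S_0^{-1}R_M$ has the form \eqref{form} with $e_0=e_*$, $F=0$, $L'=0$, and
\[
Lg=r^{2\gamma}S_0^{-1}\big[\partial_t^2(S_0g)+\partial_x^2(S_0^{1-p}g)\big],\qquad
\omega_k=(S_0^{-n}/r)^{k-1}\in H((k-1)e_*,0).
\]
On terms $r^af(\lambda)$, the operator $L$ acts as a second order ordinary differential operator on $[-\pi/2,\pi/2]$. Its leading coefficient is $r^{2\gamma}(\lambda_t^2+S_0^{-p}\lambda_x^2)>0$. Solving with $f(0)=f'(0)=0$ gives condition (a) of Lemma \ref{scheme}. Condition (b) holds with $g_1=0$.

The lemma now provides $g$. Each derivative in $x$ or $t$ costs at most a factor $r^{-1}$, so (F1) and (F2) follow.
\end{proof}

\subsection{Formation of a jump}

Assume now $s>\theta$, so that $1<p<2$. In this subsection
\[
\gamma=1-\frac p2=\frac{s-\theta}{1-\theta}\in\Big(0,\frac12\Big),\qquad\beta=\frac1\gamma>2 .
\]
On the half plane $\{(x,\tau):\tau>0\}$ introduce coordinates $r>0$, $\lambda\in\R$ by
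\begin{equation}\label{coord}
x=r\tanh\lambda,\qquad\tau=r^\gamma z^\beta,\qquad z=\frac1{\cosh\lambda}.
\end{equation}
Then $\max(|x|,\tau^\beta)\le r\le C(|x|+\tau^\beta)$. Put $q=\beta\tanh^2\lambda+\gamma z^2\ge\gamma$. Applying both sides to $x$ and to $\tau$, one checks that
\begin{equation}\label{XY}
X:=r\partial_x=\frac{\beta\tanh\lambda\,D+\gamma\,\partial_\lambda}q,\qquad
Y:=\tau\partial_\tau=\frac{z^2D-\tanh\lambda\,\partial_\lambda}q .
\end{equation}
Our profile is
\begin{equation}\label{S0}
S_0=\tau r^{-1-\gamma}=z^\beta/r,\qquad\text{which satisfies}\qquad\tau^2r^{-2}S_0^{-p}=z^2 .
\end{equation}

To see that $S_0$ solves \eqref{lead} in the variables $(x,\tau)$, let $u_0=\int_0^xS_0\,dx'$. This function is invariant under $(x,\tau)\mapsto(lx,l^\gamma\tau)$, so $\partial_\tau u_0=-\beta xr^{-1-\gamma}$. Then \eqref{XY} and \eqref{S0} give
\[
\partial_\tau^2u_0=\beta(1+\gamma)\frac{x\,r^{-1-\gamma}z^2}{q\,\tau}=-S_0^{-p}\partial_xS_0 ,
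\]
and we differentiate in $x$. The integral
\begin{equation}\label{J0}
J_0=\int_\R S_0(x,\tau)\,dx\in(0,\infty)
\end{equation}
does not depend on $\tau$. Define
\[
\cT f=\tau^2S_0^{-1}\partial_\tau^2(S_0f),\qquad
\cX f=r^2S_0^{p-1}\partial_x^2(S_0^{1-p}f),\qquad L=\cT+z^2\cX .
\]
These operators have coefficients in $H(0,0)$. The equation for $S_0$ is
\begin{equation}\label{S0eq}
\cT1+(1-p)^{-1}z^2\cX1=0 ,
\end{equation}
and $Lg=0$ is its linearization.

\begin{lemma}\label{inverse}
Every even term in $H(a,m)$ equals $Lh$ for some even $h\in H(a,m)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m>\beta$ and $a$ is arbitrary;
\item[(ii)] $m=\beta-2$ and $a>0$ is sufficiently small.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L(r^af)=r^aL_af$. The leading coefficient of $L_a$ is $(\tanh^2\lambda+\gamma^2z^2)/q^2$, which lies between two positive constants. We have $\cT=(Y+y_0)(Y+y_0-1)$, where
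\[
y_0=Y\log S_0=1-(1+\gamma)z^2/q .
\]
As $\lambda\to+\infty$, up to errors $O(e^{-2\lambda})$ we have $z^2=0$, $y_0=1$ and $Y=-\gamma\partial_\lambda$. So on $\lambda\ge0$ the equation to be solved has the form
\begin{equation}\label{angular}
f''-\beta f'=\tilde F+e^{-2\lambda}(A_1f'+A_0f).
\end{equation}
Here $\tilde F$ and its derivatives are $O(e^{m\lambda})$. The coefficients $A_0,A_1$ are polynomials in $a$, and are bounded in $\lambda$ together with their derivatives. Even solutions are those with $f'(0)=0$. For them, variation of constants and Gronwall's lemma give
\[
|f|+|f'|\le Ce^{\beta\lambda}\Big(|f(0)|+\int_0^\lambda e^{-\beta\lambda'}|\tilde F|\,d\lambda'\Big),
\]
locally uniformly in $a\in\mathbb C$. If $m>\beta$, the right side is $O(e^{m\lambda})$, and \eqref{angular} bounds the higher derivatives. This proves (i).

Let $m=\beta-2>0$. Then $|f|+|f'|\le Ce^{\beta\lambda}$, and \eqref{angular} gives $(e^{-\beta\lambda}f')'=O(e^{-2\lambda})$. Hence
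\[
f'=c(f)e^{\beta\lambda}+O(e^{(\beta-2)\lambda})
\]
for some number $c(f)$. If $c(f)=0$, then $r^af\in H(a,\beta-2)$.

Let $f_a$ be the even solution of $L_af=0$ with $f_a(0)=1$. If $c(f_a)\ne0$, we can achieve $c(f)=0$ by subtracting a multiple of $f_a$. The function $a\mapsto c(f_a)$ is entire, being a locally uniform limit of entire functions. It does not vanish at $a=-\gamma$, because
\[
\partial_\tau S_0/S_0=r^{-\gamma}\cosh^\beta\lambda\;y_0(\lambda)
\]
is an even solution of $Lg=0$ and $y_0\to1$. Its zeros are therefore isolated, and (ii) follows.
\end{proof}

If we took $\tau=T-t$, then $S_0$ would vanish at $t=T$ and (F1) would fail. We stop the profile slightly earlier instead. Fix $\sigma\in(0,\theta)$ so small that Lemma \ref{inverse}(ii) holds with $a=\sigma$, and define $t$ by
\begin{equation}\label{strain}
T-t=\tau-r^{\gamma+\sigma}=\tau(1-\nu),\qquad\nu=r^\sigma\cosh^\beta\lambda .
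\end{equation}

\begin{proposition}\label{jumpformal}
With $t$ given by \eqref{strain}, there is a formal solution $S=S_0(1+g)$ with $g=O(d^{2\gamma\sigma})$. The function $\int_0^xS\,dx'$ is bounded near $(0,T)$ for $t<T$, and
\begin{equation}\label{limit}
\lim_{t\to T^-}\int_0^xS(x',t)\,dx'=\frac{J_0}2+O(x^\sigma)\qquad\text{as }x\to0^+.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the domain.} Take
\[
\Omega=\{0<r<r_0,\ \nu\le1\},\qquad\varepsilon=\gamma\sigma,\qquad m_0=2\beta-2>\beta,\qquad e_0=2\varepsilon .
\]
On $\Omega$ we have $r^\varepsilon\cosh\lambda=\nu^\gamma\le1$. The term $\nu\in H(\sigma,\beta)$ has order $0$. The terms $\nu z^2\in H(\sigma,\beta-2)$ and $\nu^2z^2\in H(2\sigma,m_0)$ both have order $e_0$. In particular,
\begin{equation}\label{module}
\nu^2z^2\,\cB^0\subset\cA^{e_0}.
\end{equation}

By \eqref{XY},
\[
\varpi:=\partial_\tau r^{\gamma+\sigma}=(\gamma+\sigma)\nu z^2/q=O(r^{e_0})\quad\text{on }\Omega .
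\]
Take $r_0$ so small that $\varpi\le\frac12$. For fixed $x$, the coordinate $r$ increases with $\tau$, and $\tau-r^{\gamma+\sigma}$ increases strictly wherever it is nonnegative and $r<r_0$. So the admissible values of $\tau$ form an interval, on which $T-t$ increases from $0$. If $|x|\le r_0/2$, then at the end $r=r_0$ of this interval we have $z\ge\sqrt3/2$, and hence $T-t\ge c\,r_0^\gamma$ for small $r_0$.

It follows that $(x,\tau)\mapsto(x,t)$ maps $\Omega$ diffeomorphically onto a set containing $\{t\le T,\ 0<d\le d_0\}$ for some $d_0>0$. Since $(r^{\gamma+\sigma})^\beta=o(r)$, the quantities $r$ and $d$ are comparable.

\emph{Step 2: the form of the equation.} The derivatives in the physical variables $(x,t)$ are
\[
\hat Y:=-\tau\,\partial_t\big|_x=(1-\varpi)^{-1}Y,\qquad
\hat X:=r\,\partial_x\big|_t=X+\frac{(\gamma+\sigma)\beta\tanh\lambda}q\,\nu\,\hat Y .
\]
Let $\cE=H(0,0)+\nu\cB^0$. This is a subalgebra of $\cB^0$, and $\nu\cE$ and $\nu z^2\cE$ are ideals in it. All three are stable under $D$ and $\partial_\lambda$. Since $(1-\varpi)^{-1}=1+\varpi+\varpi^2(1-\varpi)^{-1}$, the coefficients of $\hat Y-Y$ lie in $\nu z^2\cE$. Those of $\hat X-X$ lie in $\nu\cE$.

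Define $\hat\cT$ and $\hat\cX$ like $\cT$ and $\cX$, but with the physical derivatives. Then
\begin{align*}
\hat\cT&=\big(\hat Y+\hat Y\log(S_0/\tau)\big)\big(\hat Y+\hat Y\log S_0\big),\\
\hat\cX&=\big(\hat X+\hat X\log(S_0^{1-p}/r)\big)\big(\hat X+\hat X\log S_0^{1-p}\big),
\end{align*}
and the same formulas hold without hats. The derivatives of $\log r$, $\log\tau$ and $\log S_0$ with respect to $D$ and $\partial_\lambda$ lie in $H(0,0)$. Therefore $\hat\cT-\cT$ and $z^2(\hat\cX-\cX)$ have coefficients in $\nu z^2\cE$.

Set $\cN_M=\tau^2S_0^{-1}R_M$. By \eqref{S0},
\[
\cN_1(g)=\hat\cT(1+g)+z^2\hat\cX\Big(\frac1{1-p}+g+G(g)\Big).
\]
In view of \eqref{S0eq}, this has the form \eqref{form} with $L''=z^2\hat\cX$. Both $F$ and the coefficients of $L'$ lie in $\nu z^2\cE\subset\cB^{e_0}$. By \eqref{Kk} and \eqref{S0}, the terms with $k\ge3$ also have the required form, with
\[
\omega_k=z^2(S_0^{-n}/r)^{k-1}\in H\big((k-1)n\theta,\ (k-1)n\beta-2\big).
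\]
The second index is at least $m_0$, and the order is $e_0+(k-1)e_*$.

\emph{Step 3: the corrections.} Condition (a) of Lemma \ref{scheme} follows from Lemma \ref{inverse}(i). For (b), note that $F=\cN_1(0)$ is even and lies in $\nu z^2\cE$. So $F=F_1+F_2$, where both parts are even and
\[
F_1\in\nu z^2H(0,0)=H(\sigma,\beta-2),\qquad F_2\in\nu^2z^2\cB^0 .
\]
By Lemma \ref{inverse}(ii) there is an even $g_1\in\nu z^2H(0,0)$ with $Lg_1=-F_1$. Then
\[
\cN_1(g_1)=F_2+L'g_1+L''G(g_1)\in\nu^2z^2\cB^0 ,
\]
and (b) follows from \eqref{module}. Lemma \ref{scheme} now provides $g\in\cB^{e_0}$.

On $\Omega$ we have $\tau\ge r^{\gamma+\sigma}\ge r$, and so $r^{\sigma-1}\le S_0\le r^{-1}$. Also $\partial_x=r^{-1}\hat X$ and $\partial_t=-\tau^{-1}\hat Y$, where $\hat X$ and $\hat Y$ have coefficients in $\cB^0$. So each physical derivative costs at most a factor $r^{-1}$. This gives (F1). Since $\tau^{-2}S_0\le r^{-3}$, it also gives (F2).

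\emph{Step 4: the jump.} By \eqref{S0} and \eqref{strain},
\[
S=(1+g)(T-t)\,r^{-1-\gamma}+(1+g)\,r^{\sigma-1},\qquad r\ge\max\{|x|,(T-t)^\beta\}.
\]
The integral of the second term over $(0,x)$ is $O(x^\sigma)$, uniformly in $t$. In the integral of the first term substitute $x'=(T-t)^\beta y$. The new integrand is
\[
(1+g)\big(r/(T-t)^\beta\big)^{-1-\gamma}\le2\max(1,y)^{-1-\gamma},
\]
which proves boundedness.

Fix $y$ and let $t\to T$. Then $r\to0$, while $\lambda$ stays bounded because $|x'|/\tau^\beta\le y$. Hence $g\to0$, $\nu\to0$ and $\tau/(T-t)\to1$. The integrand therefore tends to the value of $S_0$ at $(x,\tau)=(y,1)$. Dominated convergence and \eqref{J0} give \eqref{limit}.
\end{proof}

\section{Global Existence and Fracture in Finite Time}

\subsection{Global Existence}

For $s<0$ the micromodulus is integrable, and the next result is of the same kind as those in \cite{EEM,EP1}. The proof also covers the borderline case $s=0$. As in estimates for log-Lipschitz flows, we let the H\"older exponent decrease with time.

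\begin{theorem}\label{global}
Let $s\le0$, $\varphi,\psi\in H^\infty$ and $b\in C_c^\infty(\R^2)$. Then $T_{\max}=\infty$. In particular, the bar is never severed.
\end{theorem}

\begin{proof}
Suppose $T_{\max}<\infty$. For $0<h\le\delta$ put $\omega(h,t)=\|\Delta_hu(t)\|_\infty$. Since $w'$ is bounded and $s\le0$,
\[
\|\Delta_hKu\|_\infty\le C\int_{|\xi|<\delta}\|\Delta_h\Delta_\xi u\|_\infty\frac{d\xi}{|\xi|}
\le C\int_0^\delta\min\{\omega(h,t),\omega(\xi,t)\}\frac{d\xi}\xi .
\]
Let $l=\log(\delta/h)$ and $\epsilon=1/(4T_{\max})$. For a large constant $\Lambda$ set
\[
\Gamma(h,t)=h\,e^{(\Lambda+\epsilon l)t}=\delta e^{\Lambda t}(h/\delta)^{1-\epsilon t},\qquad
m(t)=\sup_{t'\le t,\ 0<h\le\delta}\frac{\omega(h,t')}{\Gamma(h,t')} .
\]
For $t<T_{\max}$ the number $m(t)$ is finite, because $u$ is Lipschitz on $\R\times[0,t]$. The integral above is at most $m(t)(l+2)\Gamma(h,t)$. Integrating \eqref{eq} twice in time gives
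\[
\omega(h,t)\le C_0h+C\,m(t)\frac{l+2}{(\Lambda+\epsilon l)^2}\,\Gamma(h,t),
\]
where $C_0$ depends only on $\varphi$, $\psi$, $b$ and $T_{\max}$. Choose $\Lambda$ so that $C(l+2)\le\frac12(\Lambda+\epsilon l)^2$ for all $l\ge0$. Then $m(t)\le2C_0$, so $[u(t)]_{3/4}$ is bounded. Since $\frac34>\theta$, this contradicts Theorem \ref{local}.

Finally, at each time $u$ is Lipschitz and $\theta<1$, so all sufficiently short bonds are unbroken.
\end{proof}

\subsection{Fracture}

\begin{theorem}\label{sever}
Let $0<s<(1+\theta)/2$, let $w$ be any softening law, let $T>0$, and let $\sigma$ satisfy \eqref{sigma}. Then there is $b\in C_c^\infty(\R\times(0,\infty))$, flat at $(0,T)$, for which the solution of \eqref{eq}--\eqref{data} with $\varphi=\psi=0$ has $T_{\max}=T$. This solution has bounded energy and extends smoothly to $t=T$ for $x\ne0$. At time $T$ the bar is severed at $x=0$, and for some $c>0$
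\[
u(x,T)=(c+o(1))\,\mathrm{sgn}(x)|x|^\sigma\qquad\text{as }x\to0 .
\]
\end{theorem}

\begin{proof}
By \eqref{scale} we may assume that $c_w=1$. Apply Proposition \ref{reduce} to the formal solution of Proposition \ref{cuspformal}. The resulting $u$ is smooth and compactly supported in $x$ for $t<T$, so it is the solution given by Theorem \ref{local}. By (F1), $u_x(0,t)\to\infty$ as $t\to T$. Hence $T_{\max}=T$. The energy is bounded by Remark \ref{energy}.

For small $x>0$ we have $u(x,t)=\int_0^xS\,dx'$, and $S\le C|x'|^{\sigma-1}$. We may therefore let $t\to T$ under the integral. Since $S(x,T)=(P(0)+o(1))|x|^{\sigma-1}$ with $P(0)>0$, the asymptotic formula follows.
\end{proof}

\begin{theorem}\label{jump}
Let $\theta<s<(1+\theta)/2$, let $w$ be any softening law, and let $T>0$ and $J>0$. Then there is $b\in C_c^\infty(\R\times(0,\infty))$, flat at $(0,T)$, for which the solution of \eqref{eq}--\eqref{data} with $\varphi=\psi=0$ has $T_{\max}=T$. This solution is bounded, has bounded energy, and extends smoothly to $t=T$ for $x\ne0$. At time $T$ the bar is severed at $x=0$, and
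\[
u(0^+,T)-u(0^-,T)=J .
\]
As $t\to T$, the strain $u_x(0,t)$ is comparable to $(T-t)^{-(1-\theta)/(s-\theta)}$.
\end{theorem}

\begin{proof}
The number $J_0$ in \eqref{J0} depends only on $p$. Use \eqref{scale} with $A_0=J/J_0$, and choose $B_0$ so that $c_w=1$. This reduces the theorem to the case $J=J_0$ and $c_w=1$.

Apply Proposition \ref{reduce} to the formal solution of Proposition \ref{jumpformal}. As in the previous proof, $u$ is the solution given by Theorem \ref{local}, its energy is bounded, and $T_{\max}=T$. Near $(0,T)$ we have $u=\int_0^xS\,dx'$ for $t<T$. So $u$ is bounded, and \eqref{limit} together with oddness gives $u(0^\pm,T)=\pm J_0/2$. On the line $x=0$ we have $S_0=1/r$, and $r$ is comparable to $(T-t)^\beta$. This gives the stated rate.
\end{proof}

\begin{remark}
For the cohesive law, $\theta=\frac12$, a bounded influence function $(s=0)$ does not allow a smooth motion to crack. An influence function $|\xi|^{-2s}$ with $0<s<\frac34$ does, however small $s$ is. For $\frac12<s<\frac34$ a jump forms, even though the energy space $H^s$ of the linearized bar contains only continuous functions.
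\end{remark}

\begin{remark}
Theorem \ref{jump} cannot hold for all $s>0$. If $2s<\theta$, then $\kappa<1$ and $Ku$ is bounded independently of $u$. In that case $u(t)$ converges uniformly as $t\to T_{\max}<\infty$, and the limit is continuous. We do not know whether a jump can form at the first singular time when $\theta/2\le s\le\theta$.
\end{remark}

\end{document}
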